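\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Isoperimetric Theorem in $\R^n$ with Density $r^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By testing the second variation on $n+1$ explicit functions, we give a short proof that a region in $\R^n$ with density $r^p$, $p>0$, is isoperimetric exactly when it is a ball with the origin on its boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A density on $\R^n$ is a weight used in measuring both volume and perimeter. For the density $r^p$, where $r=|x|$, the regions of least perimeter for their volume are round, but they are not centered at the origin. We give a new proof of this fact.

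\medskip\noindent
\textbf{Theorem \ref{main}.} \emph{Let $n\ge2$ and $p>0$. A region in $\R^n$ with density $r^p$ is isoperimetric if and only if it agrees, up to a null set, with a ball whose boundary contains the origin.}
\medskip

The planar case is due to Dahlberg, Dubbs, Newkirk, and Tran \cite[Thm.~3.16]{DDNT}. The case $n\ge3$ was conjectured by D\'iaz, Harman, Howe, and Thompson \cite[Conj.~7.6]{DHHT} and proved by Boyer, Brown, Chambers, Loving, and Tammen \cite{BBCLT}. Their proof, the only earlier one that we know of, is modeled on Chambers' work on log-convex densities \cite{C}. It symmetrizes a minimizer, follows the generating curve through two long chains of curvature comparisons, and recovers uniqueness from the equality case of symmetrization.

Our proof needs no symmetrization, generating curve, or division into cases. Let $\nu$ be the unit normal to the boundary of a suitably scaled minimizer. We consider
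\[
g=|x-\nu|^2-1 \qquad\text{and}\qquad u=r^2\nu+2(1-x\cdot\nu)\,x .
\]
The function $g$ vanishes on unit spheres through the origin, and the components of $u$ have mean zero. A short computation shows that the Jacobi operator $L$ satisfies
\[
u\cdot Lu+g\,Lg=D\,r^2|x-2\nu|^2+\bigl(n-1+\tfrac p2\bigr)g^2,
\]
where $D$ is a sum of squares. Stability then forces $g=0$, and the theorem follows. From the literature we use only the regularity of minimizers, the first and second variation formulas, and basic facts about sets of finite perimeter.

The strategy of inserting the integrand of a Minkowski formula into the stability inequality is that of Barbosa and do Carmo \cite{BdC}. Ca\~nete and Rosales \cite{CR} carried it over to homogeneous densities, under a curvature-dimension condition that fails for $r^p$ with $p>0$; the formulas \eqref{mink} and $Lh=k$ below are known from that setting. Bai and Xia \cite{BX} recently applied the strategy to the density $e^{r^2/4}$. In both papers the solutions are centered spheres. The idea of deriving a Minkowski formula from a quadratic conformal vector field and summing over the coordinate directions comes from the work of Wang and Xia \cite{WX} on capillary hypersurfaces in a ball. The cutoff argument at singular points follows \cite{SZ,MR}. What we believe to be new is the pair $(u,g)$ and the identity above.

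Section 2 collects standard material. Section 3 states two lemmas and deduces the theorem, and Sections 4 and 5 prove the lemmas.

\section{Existence, Regularity, and Stability}

Throughout, $n\ge2$ and $p>0$. We write $B(z,t)$ for an open ball and set
\[
k=n-1+\frac p2,\qquad N=n-1+p .
\]
Note that $k<N$ and $2N-p=2k$.

\begin{definition}
A \emph{region} is a measurable set $E\subset\R^n$. Its \emph{volume} and \emph{perimeter} are
\[
V(E)=\int_E r^p\,dx,\qquad P(E)=\int_{\partial^*E}r^p\,d\Hm^{n-1}.
\]
Here $\partial^*E$ is the reduced boundary, and $P(E)=\infty$ unless $E$ has locally finite perimeter in $\R^n\setminus\{0\}$. A region with $0<V(E)<\infty$ is \emph{isoperimetric} if no region of the same volume has smaller perimeter.
\end{definition}

\begin{remark}
In \cite{BBCLT} the perimeter is an integral over the topological boundary. That quantity is at least $P(E)$ (see \cite[Prop.~3.62]{AFP}) and equals $P(E)$ for balls. Thus Theorem \ref{main} implies the same statement under their convention.
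\end{remark}

Morgan and Pratelli \cite[Thm.~3.3]{MP} prove existence for positive radial densities tending to infinity. Since $r^p$ vanishes at a point, we include an argument.

\begin{proposition}\label{exist}
There is an isoperimetric region of every volume $v>0$.
\end{proposition}

\begin{proof}
Take a minimizing sequence $E_j$, and tile $\R^n$ by unit cubes. If an open cube $K$ of the tiling lies outside $B(0,R)$ with $R$ large, then the Lebesgue measure $|E_j\cap K|$ is at most $vR^{-p}\le1/2$. By the relative isoperimetric inequality,
\[
|E_j\cap K|\le C(vR^{-p})^{1/n}\,\Hm^{n-1}(\partial^*E_j\cap K).
\]
The density varies by a bounded factor on $K$, so weighting and summing gives
\[
V\bigl(E_j\setminus B(0,R+\sqrt n)\bigr)\le C(vR^{-p})^{1/n}P(E_j).
\]
Hence no volume escapes to infinity. None is lost at the origin, since small balls have small volume. Compactness and lower semicontinuity for sets of locally finite perimeter in $\R^n\setminus\{0\}$ now provide a minimizer.
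\end{proof}

The regularity theorem is local, and we apply it in $\R^n\setminus\{0\}$, where the density is smooth and positive.

\begin{proposition}[{\cite[Cor.~3.8, Rmk.~3.10]{M}}]\label{reg}
After a change on a null set, an isoperimetric region $E$ is open and $\partial E\setminus\{0\}$ is a disjoint union $\Sigma\cup S$. Here $\Sigma$ is a smooth hypersurface, open in $\partial E$, with $E$ locally on one side. The set $S$ is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
\end{proposition}

From now on $E$, $\Sigma$, and $S$ are as in Proposition \ref{reg}. Let $\mu$ be the measure $r^p\,d\Hm^{n-1}$ on $\Sigma$. Its total mass $P(E)$ is finite and positive. \emph{Integrals written without a domain are over $\Sigma$ with respect to $\mu$.} The next lemma is a standard truncation argument (cf.\ \cite[Sect.~5]{MP}, \cite[Sect.~3.2]{FLZ}).

\begin{lemma}\label{bdd}
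The region $E$ is bounded, and there is a constant $C$ such that $\mu(B(z,t))\le Ct^{n-1}$ for all $z\in\partial E$ and $0<t<2$.
\end{lemma}

\begin{proof}
Let $\alpha=N/(N+1)$, $c=P(E)/V(E)^\alpha$, and $\Lambda=P(E)/V(E)$. Dilating a region $F\subset E$ until it has the volume of $E$ shows that
\begin{equation}\label{scale}
P(F)\ge cV(F)^\alpha\ge\Lambda V(F).
\end{equation}
Let $B=B(z,t)$, and let $s$ be the weighted area of $E\cap\partial B$. For almost every $t$,
\[
P(E\cap B)=\mu(B)+s,\qquad P(E\setminus B)=P(E)-\mu(B)+s .
\]
First take $z=0$ and $v(t)=V(E\setminus B)$, so that $v'=-s$ almost everywhere. Adding the two equations and using \eqref{scale} gives $-2v'\ge cv^\alpha-\Lambda v$. Since $v\to0$, for large $t$ we have $(v^{1-\alpha})'\le-(1-\alpha)c/4$ as long as $v>0$. Thus $v$ eventually vanishes, and $E$ is bounded.

For $z\in\partial E$, the second equation and \eqref{scale} give $\mu(B)\le s+\Lambda V(E\cap B)\le Ct^{n-1}$ for almost every $t<2$, and hence for every $t<2$.
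\end{proof}

Let $\nu$ be the outward unit normal to $\Sigma$, let $A=d\nu$ be the shape operator, and let $H=\tr A$. We write $\nabla$ for the gradient on $\Sigma$ and $X^\top$ for the tangential part of a vector $X$. The \emph{support function} is $h=x\cdot\nu$. Note that $\nabla r^2=2x^\top$ and $\nabla h=Ax^\top$.

\begin{definition}\label{ops}
The \emph{generalized mean curvature} of $\Sigma$ for the density $f=r^p$ is $H_f=H+ph/r^2$. For tangent fields $Y$ and functions $\varphi,\psi$ on $\Sigma$, set
\begin{gather*}
\dv_fY=\dv_\Sigma Y+\frac{p\,x\cdot Y}{r^2},\qquad
\Delta_f\varphi=\dv_f\nabla\varphi,\qquad
W=|A|^2+\frac{2ph^2}{r^4},\\
L\varphi=\Delta_f\varphi+\Bigl(W-\frac p{r^2}\Bigr)\varphi,\qquad
Q(\varphi,\psi)=\int\Bigl(\nabla\varphi\cdot\nabla\psi+\frac{p}{r^2}\varphi\psi-W\varphi\psi\Bigr).
\end{gather*}
We abbreviate $Q(\varphi,\varphi)$ to $Q(\varphi)$. Operators act componentwise on vector-valued functions.
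\end{definition}

Since $W-p/r^2=|A|^2-\operatorname{Hess}(\log f)(\nu,\nu)$, these are the usual Jacobi operator and index form. The first and second variation formulas give the following.

\begin{proposition}[{\cite[Sect.~3]{RCBM}}]\label{stab}
The function $H_f$ is constant on $\Sigma$. Moreover, $Q(\varphi)\ge0$ for every smooth $\varphi$ with compact support in $\Sigma$ and $\int\varphi=0$.
\end{proposition}

By approximation, ``smooth'' may be replaced by ``Lipschitz.'' We also record that for any vector field $X$ along $\Sigma$, writing $X^\top=X-(X\cdot\nu)\nu$ gives
\begin{equation}\label{div}
\dv_fX^\top=\dv_\Sigma X+\frac{p\,x\cdot X}{r^2}-H_f\,X\cdot\nu .
\end{equation}

\section{The Minimizers Are Balls Through the Origin}

The first of our two lemmas lets us compute on $\Sigma$ as if it were a closed manifold. Call a smooth function $\varphi$ on $\Sigma$ \emph{admissible} if $\varphi/r$ is bounded and $\int|\nabla\varphi|^2<\infty$.

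\begin{lemma}[Cutoff Lemma]\label{cut}\leavevmode
\begin{enumerate}
\item If $Y$ is a smooth tangent field on $\Sigma$ with $|Y|/r\in L^2(\mu)$ and $\dv_fY\in L^1(\mu)$, then $\int\dv_fY=0$.
\item We have $\int Wr^2<\infty$, and $Q(\varphi)\ge0$ for every admissible $\varphi$ with $\int\varphi=0$.
\item If $\varphi,\psi$ are admissible and $\varphi L\psi\in L^1(\mu)$, then $Q(\varphi,\psi)=-\int\varphi L\psi$.
\end{enumerate}
\end{lemma}

By \eqref{div}, $\dv_fx^\top=N-H_fh$, so part (1) yields the Minkowski formula
\begin{equation}\label{mink}
H_f\int h=N\,P(E).
\end{equation}
In particular, $H_f\ne0$. Replacing $\nu$ by $-\nu$ changes the signs of $A$, $h$, and $H_f$ and preserves $W$, $L$, and $Q$, and we will never use that $\nu$ points outward. So we may assume that $H_f>0$ and, after dilating $E$, that
\begin{equation}\label{norm}
H_f=k .
\end{equation}
This is the value of $H_f$ on a unit sphere through the origin. Let $I$ be the identity of the tangent space. Expanding the squares and using \eqref{norm}, we find
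\begin{equation}\label{D}
D:=|A-I|^2+\frac p2\Bigl(\frac{2h}{r^2}-1\Bigr)^2=W-2H_f+k=W-k .
\end{equation}

\begin{lemma}[Test Function Lemma]\label{test}
Assume \eqref{norm}, and let
\[
g=r^2-2h,\qquad u=(u_1,\dots,u_n)=r^2\nu-2hx+2x .
\]
Then $\int u=0$, and
\[
Lh=k,\qquad Lg=kg+Dr^2,\qquad Lu=2Dx .
\]
\end{lemma}

\begin{proposition}\label{ball}
Every isoperimetric region agrees, up to a null set, with a ball whose boundary contains the origin.
\end{proposition}

\begin{proof}
Normalize as in \eqref{norm}. Since $\Sigma$ is bounded, the functions $h$, $g$, and $u_i$ are bounded by $Cr$, and their gradients by $C(1+r|A|)$. The products $hLh$, $gLh$, $gLg$, and $u_iLu_i$ are bounded by $C(1+Wr^2)$. As $\int Wr^2<\infty$, the functions are admissible, and Lemma \ref{cut}(3) applies to each of these products.

Because $u\cdot x=r^2(2-h)$, Lemma \ref{test} gives
\begin{equation}\label{key}
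u\cdot Lu+gLg=Dr^2(4-2h)+Dr^2(r^2-2h)+kg^2=Dr^2|x-2\nu|^2+kg^2 .
\end{equation}
Since $D\ge0$, it follows that
\begin{equation}\label{neg}
\sum_{i=1}^nQ(u_i)+Q(g)\le-k\int g^2 .
\end{equation}

Each $u_i$ has mean zero. By \eqref{mink}, so does $g-\beta h$, where $\beta=\frac{k}{NP(E)}\int g$. From $Lh=k$ we get $Q(g,h)=-k\int g$ and $Q(h)=-k\int h=-NP(E)$. Hence, by the Cauchy--Schwarz inequality,
\[
Q(g-\beta h)=Q(g)+\frac{k^2}{NP(E)}\Bigl(\int g\Bigr)^2\le Q(g)+\frac{k^2}{N}\int g^2 .
\]
Combining this with Lemma \ref{cut}(2) and \eqref{neg}, we obtain
\[
0\le\sum_{i=1}^nQ(u_i)+Q(g-\beta h)\le-k\Bigl(1-\frac kN\Bigr)\int g^2 .
\]
As $k<N$, we conclude that $g=0$ on $\Sigma$.

Now $Dr^2=Lg-kg=0$, so $A=I$ by \eqref{D}. Thus $a=x-\nu$ is locally constant on $\Sigma$. Since $|x-a|=1$ and $|a|^2=1+g=1$, each component of $\Sigma$ lies in a unit sphere through the origin.

Suppose that $\Sigma$ were the disjoint union of nonempty open subsets $\Sigma_1$ and $\Sigma_2$. Since $h=r^2/2>0$, there would be constants $c_1>0>c_2$ such that the admissible function $\varphi$ equal to $c_ih$ on $\Sigma_i$ has mean zero. But $\varphi L\varphi=kc_i^2h>0$ on $\Sigma_i$, so $Q(\varphi)<0$, contradicting Lemma \ref{cut}(2).

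Therefore $\Sigma$ is connected and lies in a single sphere through the origin. The region $E$ has no perimeter inside or outside this sphere, so its characteristic function is almost everywhere constant on each side. Since $0<V(E)<\infty$, the region is the enclosed ball.
\end{proof}

By Propositions \ref{exist} and \ref{ball}, for each volume some ball through the origin is isoperimetric. Any two such balls of equal volume differ by a rotation, so all of them are isoperimetric. This gives the theorem.

\begin{theorem}\label{main}
Let $n\ge2$ and $p>0$. A region in $\R^n$ with density $r^p$ is isoperimetric if and only if it agrees, up to a null set, with a ball whose boundary contains the origin.
\end{theorem}

\begin{remark}
The choice of $u$ can be understood on the minimizers themselves. On the unit sphere about a unit vector $a$, we have $u=2\bigl(x-(x\cdot a)a\bigr)$. The components of this vector are normal speeds of rotations about the origin, which change neither volume nor perimeter.
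\end{remark}

\section{Proof of Test Function Lemma}

\begin{proof}[Proof of Lemma \ref{test}]
Fix $e\in\R^n$, and consider the conformal vector field $X=r^2e-2(x\cdot e)x$. It satisfies
\[
\dv_\Sigma X=-2(n-1)\,x\cdot e,\qquad x\cdot X=-r^2\,x\cdot e,\qquad X\cdot\nu=(u-2x)\cdot e .
\]
By \eqref{div}, $\dv_fX^\top=-2k\,x\cdot e-k(u-2x)\cdot e=-k\,u\cdot e$. Lemma \ref{cut}(1) now shows that $\int u=0$.

The remaining claims are pointwise. Applying \eqref{div} to constant fields and to the field $2x$ gives
\begin{equation}\label{lap}
\Delta_fx=\frac{p}{r^2}x-k\nu,\qquad \Delta_fr^2=2N-2kh .
\end{equation}
The Codazzi equation gives $\Delta_\Sigma\nu=\nabla H-|A|^2\nu$. Differentiating $H=k-ph/r^2$, we have $\nabla H=-pAx^\top/r^2+2ph\,x^\top/r^4$. Since $x^\top=x-h\nu$,
\[
\Delta_f\nu=\Delta_\Sigma\nu+\frac p{r^2}Ax^\top=\frac{2ph}{r^4}x-W\nu,
\]
that is,
\begin{equation}\label{Lnu}
L\nu=\frac{2ph}{r^4}x-\frac p{r^2}\nu .
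\end{equation}

We now combine \eqref{lap} and \eqref{Lnu} by means of the product rule
\[
L(\varphi\psi)=\varphi L\psi+\psi\Delta_f\varphi+2\nabla\varphi\cdot\nabla\psi .
\]
First, since $\sum_i\nabla x_i\cdot\nabla\nu_i=H$,
\[
Lh=x\cdot L\nu+\nu\cdot\Delta_fx+2H=\frac{ph}{r^2}+\Bigl(\frac{ph}{r^2}-k\Bigr)+2H=k .
\]
Next, using $2N-p=2k$ and $W=k+D$,
\[
Lg=(2N-2kh+Wr^2-p)-2k=kg+Dr^2 .
\]
Finally,
\begin{align*}
L(r^2\nu)&=r^2L\nu+\nu\,\Delta_fr^2+4Ax^\top=\frac{2ph}{r^2}x+2k(1-h)\nu+4Ax^\top,\\
L(hx)&=x\,Lh+h\,\Delta_fx+2Ax^\top=kx+\frac{ph}{r^2}x-kh\nu+2Ax^\top,\\
Lx&=Wx-k\nu .
\end{align*}
Therefore $Lu=L(r^2\nu)-2L(hx)+2Lx=2(W-k)x=2Dx$.
\end{proof}

\section{Proof of Cutoff Lemma}

This section uses only the results of Section 2.

\begin{proof}[Proof of Lemma \ref{cut}]
We first construct Lipschitz functions $\eta_\varepsilon:\Sigma\to[0,1]$ with compact support such that, as $\varepsilon\to0$,
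\begin{equation}\label{eta}
\eta_\varepsilon\to1\ \text{ pointwise}\qquad\text{and}\qquad\int r^2|\nabla\eta_\varepsilon|^2\to0 .
\end{equation}
Let $0<\varepsilon<1$. The compact set $S\setminus B(0,\varepsilon)$ is empty or $\Hm^{n-3}$-null. Cover it by finitely many balls $B(z_i,t_i)$, $i\ge1$, with $z_i\in S$, $t_i<\varepsilon$, and $\sum_{i\ge1}t_i^{n-3}<\varepsilon$. Put $z_0=0$ and $t_0=\varepsilon$. Let $\zeta$ be $0$ on $[0,1]$, linear on $[1,2]$, and $1$ on $[2,\infty)$, and define
\[
\eta_\varepsilon(x)=\min_{i\ge0}\zeta\bigl(|x-z_i|/t_i\bigr).
\]
This function vanishes near the closed set $S\cup\{0\}$, so it has compact support in $\Sigma$. It equals $1$ at distance at least $2\varepsilon$ from that set. By Lemma \ref{bdd},
\[
\int r^2|\nabla\eta_\varepsilon|^2\le4\mu\bigl(B(0,2\varepsilon)\bigr)+C\sum_{i\ge1}t_i^{n-3}.
\]
The right side tends to zero because $\mu$ is finite and $0\notin\Sigma$. This proves \eqref{eta}.

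(1) The divergence theorem for the compactly supported field $\eta_\varepsilon Y$ gives
\[
\Bigl|\int\eta_\varepsilon\dv_fY\Bigr|=\Bigl|\int\nabla\eta_\varepsilon\cdot Y\Bigr|\le\|r\nabla\eta_\varepsilon\|_{L^2(\mu)}\,\|Y/r\|_{L^2(\mu)}\to0,
\]
and the claim follows by dominated convergence.

(2) Fix $\chi\in C_c^\infty(\Sigma)$ with $\int\chi=1$. Given an admissible $\varphi$ with $\int\varphi=0$, let
\[
\varphi_\varepsilon=\eta_\varepsilon\varphi-\Bigl(\int\eta_\varepsilon\varphi\Bigr)\chi .
\]
This function has compact support and mean zero, so Proposition \ref{stab} gives
\[
\int W\varphi_\varepsilon^2\le\int\Bigl(|\nabla\varphi_\varepsilon|^2+\frac p{r^2}\varphi_\varepsilon^2\Bigr).
\]
By \eqref{eta} and the bound $|\varphi|\le Cr$, we have $\varphi_\varepsilon/r\to\varphi/r$ pointwise and boundedly, and $\nabla\varphi_\varepsilon\to\nabla\varphi$ in $L^2(\mu)$. Since $W\ge0$, Fatou's lemma gives the same inequality for $\varphi$. Thus $\int W\varphi^2<\infty$ and $Q(\varphi)\ge0$. The choice $\varphi=r-(\int r)\chi$, which equals $r$ outside a compact subset of $\Sigma$, shows that $\int Wr^2<\infty$.

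(3) Apply (1) to $Y=\varphi\nabla\psi$. Its weighted divergence is $\varphi L\psi$ plus the integrand of $Q(\varphi,\psi)$, and that integrand is integrable by (2).
\end{proof}

\section{Glossary of Notation}

\noindent
\begin{tabular}{@{}ll}
$A$, $H$, $\nu$ & shape operator, its trace, and unit normal of $\Sigma$\\
$D$ & the sum of squares in \eqref{D}, equal to $W-k$\\
$g$, $u$ & the test functions $r^2-2h$ and $r^2\nu-2hx+2x$\\
$h$ & the support function $x\cdot\nu$\\
$H_f$ & the generalized mean curvature $H+ph/r^2$\\
$k$, $N$ & the constants $n-1+p/2$ and $n-1+p$\\
$L$, $Q$ & Jacobi operator and index form (Defn.~\ref{ops})\\
$S$, $\Sigma$ & singular and regular parts of $\partial E\setminus\{0\}$\\
$W$ & the function $|A|^2+2ph^2/r^4$\\
$\mu$ & weighted area measure on $\Sigma$
\end{tabular}

\end{document}
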